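\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pB}{\partial B}
\newcommand{\ob}{\overline B}
\newcommand{\od}{\overline D}
\newcommand{\ep}{\varepsilon}
\newcommand{\sH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Hartogs--Rosenthal conjecture on the sphere]{The Hartogs--Rosenthal conjecture\\ and removable singularities\\ on the unit sphere in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the unit sphere in $\C^2$ contains a compact rationally convex set $X$ of three-dimensional measure zero with $R(X)\neq C(X)$. This disproves a conjecture of Anderson, Izzo, and Wermer. The set can be taken to have Hausdorff dimension two, and the Hausdorff measures whose vanishing forces $R(X)=C(X)$ are determined exactly. A set of Hausdorff dimension two is also constructed that is a removable singularity for continuous CR functions but is not removable for CR functions of class $L^p$ for any finite $p$.
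\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hartogs and Rosenthal, $R(X)=C(X)$ for every compact plane set $X$ of area zero. One would like a counterpart for subsets of the boundary $\pB$ of the open unit ball $B$ in $\C^2$. The sphere contains no analytic discs and each of its points is a peak point, so the only evident obstruction to rational approximation there is a failure of rational convexity. Richard Basener \cite{Basener} showed that this is not the only obstruction, but his examples are lifts of Swiss cheeses and have positive three-dimensional measure. John Anderson, Alexander Izzo, and John Wermer \cite{AIW} conjectured that the analogue of the Hartogs--Rosenthal theorem holds: if $X\subset\pB$ is compact and rationally convex and has three-dimensional measure zero, then $R(X)=C(X)$. They verified the conjecture for certain sets, and Wermer \cite{Wermer} later gave a further sufficient condition in the form of a growth estimate. We will show that the conjecture is false.

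\begin{theorem}\label{main}
There is a compact rationally convex set $X\subset\pB$ of three-dimensional measure zero such that $R(X)\neq C(X)$.
\end{theorem}

One can then ask whether the conjecture is rescued by requiring $X$ to be smaller. The vanishing of two-dimensional Hausdorff measure is enough, for the elementary reason that the planar theorem then applies to both coordinate projections. It turns out that no weaker condition of this kind is enough. In the next result $\sH^\gamma$ is the Hausdorff measure with gauge function $\gamma$.

\begin{theorem}\label{dichotomy}
The following conditions on a gauge function $\gamma$ are equivalent.
\begin{enumerate}
\item[(i)] $R(X)=C(X)$ for every compact rationally convex set $X\subset\pB$ with $\sH^\gamma(X)=0$.
\item[(ii)] $\liminf_{r\to0}\gamma(r)/r^2>0$.
\end{enumerate}
\end{theorem}

Theorems~\ref{main} and~\ref{dichotomy} will be deduced from a more precise statement about gauge functions satisfying
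\begin{equation}\label{gauge}
\liminf_{r\to0}\gamma(r)/r^2=0 .
\end{equation}
We write $(z,w)$ for the coordinates on $\C^2$. Note that the distance from $\bar z$ to $R(X)$ is at most $1$ for every $X\subset\pB$.

\begin{theorem}\label{precise}
Let $\gamma$ satisfy \eqref{gauge}, and let $0<c<1$. There is a compact set $X\subset\pB$ such that
\begin{enumerate}
\item[(i)] $\sH^\gamma(X)=0$ and $X$ has Hausdorff dimension $2$,
\item[(ii)] $X$ is polynomially convex, and hence $P(X)=R(X)$,
\item[(iii)] $\dist(\bar z,R(X))\geq c$,
\item[(iv)] the invertible elements of $R(X)$ are dense in $R(X)$.
\end{enumerate}
\end{theorem}

Polynomially convex sets on which approximation fails were found by Izzo in spheres of higher dimension \cite{Izzo96}. More recently he found one in $\C^2$ with every point a peak point \cite{Izzo24}. Those results do not place a thin set in a given hypersurface of $\C^2$. Our construction does this for any hypersurface whose Levi form is not identically zero.

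\begin{theorem}\label{hypersurface}
Every $C^\infty$ real hypersurface in $\C^2$ that is not Levi-flat contains a compact polynomially convex set $X$ of Hausdorff dimension $2$ such that $R(X)\neq C(X)$.
\end{theorem}

Convexity on the sphere is closely tied to removable singularities. By a theorem of Edgar Lee Stout \cite{Stout93}, a compact set $X\subset\pB$ is polynomially convex precisely when it is \emph{removable}, meaning that every continuous CR function on $\pB\setminus X$ extends to a continuous function on $\ob\setminus X$ that is holomorphic in $B$. A compact set $X$ of measure zero is called \emph{$L^p$-removable} if every function in $L^p(\pB)$ that is CR off $X$ is CR on all of $\pB$. Various special sets, including totally real discs and H\"older peak sets, are known to be $L^p$-removable; see Anderson and Cima \cite{AC}, J\"oricke \cite{Joricke}, and Kytmanov and Rea \cite{KR}. We will show that removability does not imply $L^p$-removability for any finite $p$.

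\begin{theorem}\label{removable}
Let $\gamma$ satisfy \eqref{gauge}. There are a compact polynomially convex set $X\subset\pB$ and a function $f$, continuous on $\ob\setminus X$ and holomorphic in $B$, such that
\begin{enumerate}
\item[(i)] $\sH^\gamma(X)=0$ and $X$ has Hausdorff dimension $2$,
\item[(ii)] $f|\pB$ belongs to $L^p(\pB)$ for every $p<\infty$,
\item[(iii)] $f|\pB$ is CR on $\pB\setminus X$ but not on $\pB$.
\end{enumerate}
\end{theorem}

This too is sharp. Condition \eqref{gauge} cannot be weakened, and $p=\infty$ cannot be allowed (Remark~\ref{sharp}).

Our proofs start from the method used by Izzo in \cite{Izzo18}. There one deletes neighborhoods of the zero sets of a sequence of polynomials. Each neighborhood is chosen so thin that a numerical bound witnessing nontriviality of the algebra deteriorates as little as one likes. Convexity is retained by cutting with inverse images of half-planes, a device due to Julien Duval and Norman Levenberg \cite{DL}. We follow this plan, taking as witness the ratio $|\int\bar z\,d\mu|/\|\mu\|$ for an annihilating measure $\mu$.

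The new difficulty is that our deletions must remove almost everything: the whole open ball, and all of the sphere except a small neighborhood of a surface. We therefore replace the normal families argument of \cite{Izzo18} by a direct estimate (Proposition~\ref{key}) that moves $\mu$ from one complex curve to another with an arbitrarily small loss in the ratio. The idea of passing through a sequence of many-sheeted Riemann surfaces while keeping control of an annihilating measure goes back to Brian Cole \cite{Cole} and is also used in \cite{Izzo24}. Our curves come from approximating a plurisubharmonic function by logarithms of moduli of entire functions, a tool applied to hulls by Duval and Nessim Sibony \cite{DS}.

Section~2 fixes notation and states the results we quote. Section~3 introduces the annihilating measures, and Section~4 shows how to move them. Theorems~\ref{main}--\ref{hypersurface} are proved in Section~5 and Theorem~\ref{removable} in Section~6. Section~7 lists some questions that we have not settled.

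\section{Preliminaries}

For a compact set $X\subset\C^2$, the algebras $P(X)$ and $R(X)$ are the closures in $C(X)$ of the polynomials and of the rational functions holomorphic near $X$. If $X$ is polynomially convex, then it is rationally convex, $P(X)=R(X)$, and every polynomial without zeros on $X$ is invertible in $P(X)$. See \cite{Stout07} for these facts. The total variation norm of a measure $\mu$ is written $\|\mu\|$. Area measure on $\C$ is $dA$, and $\Delta_r$ is the open disc of radius $r$ about $0$ in $\C$.

A \emph{gauge function} is a nondecreasing function $\gamma:(0,\infty)\to(0,\infty)$ with $\gamma(0+)=0$. We write $\sH^1$ and $\sH^2$ for the Hausdorff measures with gauges $r$ and $r^2$. With $\gamma$ understood, we call a set \emph{$\ep$-small} if, for some $r<\ep$, it can be covered by $k$ sets of diameter at most $r$, where $k\gamma(r)<\ep$. A set that is $\ep$-small for every $\ep>0$ has $\sH^\gamma$-measure zero.

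If $\gamma$ satisfies \eqref{gauge}, then so does $\max\{\gamma(r),\,r^2/\log(e+1/r)\}$. Whenever \eqref{gauge} is assumed, we will replace $\gamma$ by this larger gauge. Then every $\sH^\gamma$-null set has Hausdorff dimension at most $2$.

We will need two theorems from the books of H\"ormander, \cite[Theorem~15.1.6]{H1} and \cite[Theorem~3.2.13]{H2} respectively.

\begin{theorem}\label{density}
Every plurisubharmonic function $\psi\not\equiv-\infty$ on $\C^2$ is a limit in $L^1_{\rm loc}$ of functions $N^{-1}\log|G|$, with $N$ a positive integer and $G\not\equiv0$ entire.
\end{theorem}

\begin{theorem}\label{hartogs}
Suppose subharmonic functions $\varphi_j$ on $\R^n$ converge in $L^1_{\rm loc}$ to a continuous subharmonic function $\psi$. Then $\nabla\varphi_j\to\nabla\psi$ in $L^1_{\rm loc}$, and $\limsup_j\sup_K(\varphi_j-\psi)\leq0$ for every compact set $K$.
\end{theorem}

From now on, $\rho$ is a $C^\infty$ convex function on $\C^2$ such that $D=\{\rho<0\}$ is bounded and nonempty. Then $S=\{\rho=0\}$ is a smooth compact hypersurface, and we denote its surface measure by $\sigma$. The main case is $\rho=|z|^2+|w|^2-1$.

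If $T$ is entire, then the set $\{\zeta\in\od:\Re T(\zeta)\geq0\}$ is polynomially convex. Indeed, $\od$ is convex, and $e^{-T}$ separates this set from the remaining points of $\od$.

Define a smooth complex vector field $Z$ tangent to $S$ by the identity
\[
df\wedge dz\wedge dw=(Zf)\,d\sigma\quad\text{on }S .
\]
It is a tangential Cauchy--Riemann operator. We have $Zf=0$ when $f$ is holomorphic near $S$, and Stokes' theorem gives
\begin{equation}\label{parts}
\int_S f\,Zh\,d\sigma=-\int_S h\,Zf\,d\sigma\qquad(f,h\in C^1(S)).
\end{equation}
A function $u\in L^1(\sigma)$ is CR on an open set $V\subset S$ if $\int u\,Zh\,d\sigma=0$ for all $h\in C_c^\infty(V)$. The zero set of an entire function $G\not\equiv0$ has Hausdorff dimension at most $2$, so it meets $S$ in a $\sigma$-null set.

\section{Annihilating measures on level curves}

Let $F$ be entire. By a \emph{regular value} of $F$ we always mean a regular value of the smooth map $F|S:S\to\C$. By Sard's theorem almost every $t\in\C$ is one. For such $t$, the set $\Gamma_{F,t}=S\cap F^{-1}(t)$ is a compact smooth curve, possibly empty or disconnected. Let $J_F$ be the Jacobian of $F|S$ that appears in the coarea formula, and put
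\[
\nu_{F,t}=\frac{Z\overline F}{J_F}\;\sH^1|\Gamma_{F,t}.
\]

At a point where $J_F=0$ we have $d(F|S)=\lambda\omega$ for a complex number $\lambda$ and a real covector $\omega$. Since $ZF=0$, it follows that $Z\overline F=\bar\lambda\,\omega(Z)=0$ at such a point. The coarea formula therefore gives, for every bounded Borel function $f$ on $S$,
\begin{align}
\int_S f\,Z\overline F\,d\sigma&=\int_\C\Bigl(\int f\,d\nu_{F,t}\Bigr)dA(t),\label{coarea1}\\
\int_S f\,|Z\overline F|\,d\sigma&=\int_\C\Bigl(\int f\,d|\nu_{F,t}|\Bigr)dA(t).\label{coarea2}
\end{align}

Suppose $0$ is a regular value, and write $\Gamma=\Gamma_{F,0}$. For some $0<r<1$ there is a diffeomorphism
\begin{equation}\label{tube}
\Gamma\times\Delta_r\to S\cap\{|F|<r\},\qquad (x,t)\mapsto x_t,
\end{equation}
with $x_0=x$ and $F(x_t)=t$. After shrinking $r$, we may assume that $\sigma$ has bounded density with respect to $\sH^1\times dA$ in these coordinates. We may also assume that $\nu_{F,t}$ corresponds to $b(x,t)\,d\sH^1(x)$ with $b$ bounded and continuous. In particular $1/F\in L^1(\sigma)$, and $\int f\,d\nu_{F,t}$ is continuous in $t\in\Delta_r$ for each $f\in C(S)$.

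A measure of the form $g\,\nu_{F,s}$, with $F$ and $g$ entire and $s$ a regular value of $F$, will be called a \emph{curve measure}.

\begin{lemma}\label{residue}
Let $\mu=g\,\nu_{F,s}$ be a curve measure. Then
\[
\int_S\frac{g}{F-s}\,Zh\,d\sigma=-\pi\int h\,d\mu\qquad(h\in C^\infty(S)).
\]
Moreover, $\mu$ annihilates every entire function.
\end{lemma}

\begin{proof}
We may assume $s=0$. Let $\beta_\ep(t)=\bar t/(|t|^2+\ep^2)$. Then $|\beta_\ep(t)|\leq1/|t|$, and the functions $k_\ep=\partial\beta_\ep/\partial\bar t=\ep^2/(|t|^2+\ep^2)^2$ form an approximate identity of mass $\pi$. By \eqref{parts} and \eqref{coarea1},
\[
\int_S g\,\beta_\ep(F)\,Zh\,d\sigma=-\int_\C k_\ep(t)\Bigl(\int hg\,d\nu_{F,t}\Bigr)dA(t).
\]
Letting $\ep\to0$ gives the formula. If $h$ is entire then $Zh=0$, and so $\int h\,d\mu=0$.
\end{proof}

\section{Moving a measure toward the boundary}

The first lemma supplies the zero sets whose neighborhoods will be deleted.

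\begin{lemma}\label{approx}
Let $\psi$ be a smooth plurisubharmonic function on $\C^2$, let $W\geq0$ belong to $L^1(\sigma)$, let $q\not\equiv0$ be a polynomial, and let $\ep>0$. There are an entire function $G\not\equiv0$, a positive integer $N$, and a vector $a\in\C^2$ with $|a|<\ep$ such that $G$ is divisible by $q(\cdot+a)$ and the function $\varphi=N^{-1}\log|G|$ satisfies
\[
\varphi\leq\psi+\ep\ \text{ on }\od,\qquad \int_S W\bigl(|\varphi-\psi|+|Z\varphi-Z\psi|\bigr)\,d\sigma<\ep .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{density} there are functions $\varphi_j=N_j^{-1}\log|G_j|$ converging to $\psi$ in $L^1_{\rm loc}$. Replace $G_j$ by $qG_j^{\,j}$ and $N_j$ by $jN_j$. The convergence persists because $\log|q|\in L^1_{\rm loc}$, and now $q$ divides $G_j$.

Let $K$ be the closed $1$-neighborhood of $\od$, and put $e_j=|\varphi_j-\psi|+|\nabla\varphi_j-\nabla\psi|$. By Theorem~\ref{hartogs}, $\|e_j\|_{L^1(K)}\to0$, and $\varphi_j\leq\psi+\ep/2$ on $K$ for large $j$. For $0<\tau<\min\{1,\ep\}$, Fubini's theorem gives
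\[
\int_{|a|<\tau}\Bigl(\int_S W(x)\,e_j(x+a)\,d\sigma(x)\Bigr)da\leq\|W\|_{L^1(\sigma)}\,\|e_j\|_{L^1(K)} .
\]
Hence there are vectors $a_j$ with $|a_j|<\tau$ for which the inner integral tends to $0$. We have $|Zf|\leq C|\nabla f|$ on $S$, and $\psi(\cdot+a)\to\psi$ in $C^1(\od)$ as $a\to0$. So if $\tau$ is chosen small and then $j$ large, the function $G=G_j(\cdot+a_j)$ has the required properties.
\end{proof}

For the rest of this section, fix $h\in C^\infty(\C^2)$ and $c>0$. We call a curve measure $\mu$ \emph{good} if
\[
\Bigl|\int h\,d\mu\Bigr|>c\,\|\mu\| .
\]
The next result is the heart of the paper.

\begin{proposition}\label{key}
Let $\mu=g\,\nu_{F,s}$ be good, and let $T$ be an entire function equal to $1$ on $\Gamma_{F,s}$. Let $\delta>0$, and let $q\not\equiv0$ be a polynomial. Then there are entire functions $H$ and $\tilde g$, a vector $a$ with $|a|<\delta$, and a set $E\subset\C\setminus\{0\}$ of positive area such that for each $t\in E$
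\begin{enumerate}
\item[(i)] $t$ is a regular value of $H$ and $\tilde g\,\nu_{H,t}$ is good,
\item[(ii)] every $\zeta\in\od$ with $|H(\zeta)|\geq|t|/2$ satisfies
\[
\Re T(\zeta)>0,\qquad \rho(\zeta)>-\delta,\qquad q(\zeta+a)\neq0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $s=0$. Write $\Gamma=\Gamma_{F,0}$. Choose $\eta>0$ with
\begin{equation}\label{margin}
\pi\Bigl|\int h\,d\mu\Bigr|-\eta>c\,(\pi\|\mu\|+\eta).
\end{equation}
Fix a smooth nondecreasing function $\chi$ on $\R$ that is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Set $\chi(-\infty)=\chi'(-\infty)=0$.

\smallskip
\emph{Step 1. A weight.} For $k>0$ put
\[
f=g\,e^{k(T-1)},\qquad u=f/F .
\]
Then $u\in L^1(\sigma)$. Since $T=1$ on $\Gamma$, we have $f\,\nu_{F,0}=\mu$ for every $k$. Where $\Re T\leq2/3$ we have $|u|\leq e^{-k/3}|g/F|$. We can therefore fix $k$ so large that
\begin{equation}\label{step1}
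\begin{aligned}
\int_S|u|\,\bigl(1-\chi(\Re T)\bigr)\,|Zh|\,d\sigma&<\eta,\\
\int_S|u|\,\chi'(\Re T)\,|Z(\Re T)|\,d\sigma&<\eta .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2. The function $G$.} Choose $\Lambda>0$ with $\Lambda\delta>\max_{\od}\Re T$, and put $\psi=\Lambda\rho+\Re T$. This function is plurisubharmonic, and
\begin{equation}\label{psi}
\od\cap\{\psi>0\}\subset\{\Re T>0\}\cap\{\rho>-\delta\}.
\end{equation}
On $S$ we have $\psi=\Re T$, and hence $Z\psi=Z(\Re T)$. Apply Lemma~\ref{approx} with $W=|u|$ and with $\ep<\min\{\delta,1/12\}$. The functions $\chi$ and $\chi'$ are bounded and Lipschitz, and $Z\psi$ is bounded. So if $\ep$ is small enough, \eqref{step1} shows that $\varphi=N^{-1}\log|G|$ satisfies
\begin{equation}\label{step2}
\int_S|u|\,\bigl(1-\chi(\varphi)\bigr)\,|Zh|\,d\sigma<\eta,\qquad
\int_S|u|\,\chi'(\varphi)\,|Z\varphi|\,d\sigma<\eta .
\end{equation}
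Also $\varphi\leq\psi+1/12$ on $\od$.

\smallskip
\emph{Step 3. A cutoff.} For a positive integer $m$ put $n=mN$ and
\[
H_m=FG^m,\qquad \varphi_m=\frac1n\log|H_m|=\varphi+\frac1n\log|F|,\qquad v_m=u\,\chi(\varphi_m).
\]
We consider only $m$ so large that
\begin{equation}\label{large}
e^{n/12}>2\qquad\text{and}\qquad n^{-1}\log|F|\leq1/12\ \text{ on }\od .
\end{equation}
The function $v_m$ vanishes near the zeros of $H_m$, so it is smooth on $S$. We claim that for all large $m$,
\begin{equation}\label{claim}
\Bigl|\int_S h\,Zv_m\,d\sigma\Bigr|>c\int_S|Zv_m|\,d\sigma .
\end{equation}

As $m\to\infty$, we have $\varphi_m\to\varphi$ almost everywhere on $S$. By \eqref{parts} and dominated convergence,
\[
\int_S h\,Zv_m\,d\sigma=-\int_S v_m\,Zh\,d\sigma\longrightarrow-\int_S u\,\chi(\varphi)\,Zh\,d\sigma .
\]
By Lemma~\ref{residue} and \eqref{step2}, this limit differs from $\pi\int h\,d\mu$ by less than $\eta$. In view of \eqref{margin}, the claim will follow once we show that
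\begin{equation}\label{variation}
\limsup_{m\to\infty}\int_S|Zv_m|\,d\sigma\leq\pi\|\mu\|+\eta .
\end{equation}

Off the zeros of $F$ we have $Zu=0$ and $Z\log|F|=Z\overline F/(2\overline F)$. Hence
\begin{equation}\label{twoterms}
|Zv_m|\leq|u|\,\chi'(\varphi_m)\,|Z\varphi|+\frac{|f|\,\chi'(\varphi_m)\,|Z\overline F|}{2n|F|^2}.
\end{equation}
Consider the first term. Where $\chi'(\varphi_m)\neq0$ we have $\varphi\geq1/4$ by \eqref{large}, and so $|G|\geq1$. At such points $|Z\varphi|=|Z\overline G|/(2N|G|)$ is bounded independently of $m$. By dominated convergence, the integral of the first term tends to $\int|u|\,\chi'(\varphi)\,|Z\varphi|\,d\sigma$, which is less than $\eta$.

For the second term we use the coordinates \eqref{tube}. Its integral over $\{|F|\geq r\}$ is $O(1/n)$. By \eqref{coarea2}, its integral over $\{|F|<r\}$ is
\[
\int_\Gamma\int_{\Delta_r}|f(x_t)\,b(x,t)|\;\chi'\Bigl(\varphi(x_t)+\frac{\log|t|}{n}\Bigr)\frac{dA(t)}{2n|t|^2}\,d\sH^1(x).
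\]
Substituting $t=e^{-n\tau+i\theta}$ turns this into
\[
\frac12\int_\Gamma\int_0^{2\pi}\int_{n^{-1}\log(1/r)}^\infty|f(x_t)\,b(x,t)|\;\chi'\bigl(\varphi(x_t)-\tau\bigr)\,d\tau\,d\theta\,d\sH^1(x).
\]
The integrand is uniformly bounded and vanishes for $\tau>\max_S\varphi$. For fixed $\tau>0$ we have $t\to0$ as $m\to\infty$, and $\varphi$ is continuous as a map into $[-\infty,\infty)$. The integral therefore converges to
\[
\pi\int_\Gamma|f(x)\,b(x,0)|\int_0^\infty\chi'\bigl(\varphi(x)-\tau\bigr)\,d\tau\,d\sH^1(x)=\pi\int\chi(\varphi)\,d|\mu| ,
\]
and this is at most $\pi\|\mu\|$. This proves \eqref{variation}, and hence \eqref{claim}.

\smallskip
\emph{Step 4. Choice of a level curve.} Fix $m$ satisfying \eqref{large} and \eqref{claim}. Put $H=H_m$ and $\tilde g=fG^m$, so that $u=\tilde g/H$. Then
\[
Zv_m=\tilde g\;\kappa(H)\,Z\overline H,\qquad\text{where}\quad \kappa(t)=\frac{\chi'(n^{-1}\log|t|)}{2n|t|^2}\geq0 .
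\]
By \eqref{coarea1}, \eqref{coarea2}, and \eqref{claim},
\[
\int_\C\kappa(t)\,\Bigl|\int h\tilde g\,d\nu_{H,t}\Bigr|\,dA(t)>c\int_\C\kappa(t)\,\|\tilde g\,\nu_{H,t}\|\,dA(t).
\]
Let $E$ be the set of regular values $t$ of $H$ for which $\kappa(t)>0$ and $\tilde g\,\nu_{H,t}$ is good. The last inequality shows that $E$ has positive area, and (i) holds by definition.

Each $t\in E$ has $|t|>e^{n/3}$. Suppose $\zeta\in\od$ and $|H(\zeta)|\geq|t|/2$. Then \eqref{large} gives $\varphi_m(\zeta)>1/4$, and therefore
\[
\psi(\zeta)\geq\varphi(\zeta)-1/12\geq\varphi_m(\zeta)-1/6>0 .
\]
Also $G(\zeta)\neq0$, so $q(\zeta+a)\neq0$. Together with \eqref{psi}, this gives (ii).
\end{proof}

The set where $|H|\geq|t|/2$ need be neither thin nor polynomially convex. The next lemma extracts a subset that has both properties and still contains the curve $\Gamma_{H,t}$. We call $t\neq0$ a \emph{regular direction} for $H$ if $t/|t|$ is a regular value of the map $H/|H|$ from $S\setminus H^{-1}(0)$ to the unit circle. By Sard's theorem, almost every point of the unit circle, and hence almost every $t\in\C$, is a regular direction.

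\begin{lemma}\label{thin}
Let $\gamma$ satisfy \eqref{gauge}, and let $\ep>0$. Let $H$ be entire, let $t$ be a regular direction for $H$, and put $L=\{\lambda t:\lambda\geq1\}$. Let $R$ exceed both $|t|$ and $\max_{\od}|H|$. Then there is a polynomial $Q$ in one variable such that, with $K=\{\zeta\in\od:\Re Q(H(\zeta))\geq0\}$,
\begin{enumerate}
\item[(i)] $Q(t)=1$, and $\Re Q>0$ on $L\cap\overline\Delta_R$,
\item[(ii)] $|H|>|t|/2$ on $K$,
\item[(iii)] $K\cap S$ is $\ep$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S\cap H^{-1}(L)$ is a compact subset of a smooth two-dimensional manifold. So for all small $r$ it is covered by at most $Cr^{-2}$ open balls of diameter $r$, with $C$ independent of $r$. By \eqref{gauge} we can fix such an $r<\ep$ with $Cr^{-2}\gamma(r)<\ep$. Let $O$ be the open $\eta$-neighborhood of $L$. By compactness, we can take $\eta<|t|/2$ so small that the same balls cover $S\cap H^{-1}(O)$.

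The compact sets $L\cap\overline\Delta_R$ and $\overline\Delta_R\setminus O$ are disjoint, and their union has connected complement. By Runge's theorem there is a polynomial within $1/4$ of $1$ on the first set and within $1/4$ of $-1$ on the second. Add a constant to obtain $Q$ with $Q(t)=1$. Then (i) holds, and $\Re Q<0$ on $\overline\Delta_R\setminus O$. Hence $K\subset H^{-1}(O)$, which gives (ii) and (iii).
\end{proof}

\section{Thin sets on which approximation fails}

We first carry out the induction for a general convex domain $D$.

\begin{proposition}\label{general}
Let $\gamma$ satisfy \eqref{gauge}. Let $h\in C^\infty(\C^2)$ and $c>0$, and suppose $\mu_0=g_0\,\nu_{F_0,s_0}$ is good. Let $T_0$ be an entire function equal to $1$ on $\Gamma_{F_0,s_0}$. Then there is a compact polynomially convex set $X\subset S\cap\{\Re T_0\geq0\}$ such that $\sH^\gamma(X)=0$, $\dist(h,P(X))\geq c$, and the invertible elements of $P(X)$ are dense.
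\end{proposition}

\begin{proof}
Let $q_1,q_2,\ldots$ list the nonzero polynomials with coefficients in $\mathbf Q+i\mathbf Q$, each of them infinitely often. We will choose good curve measures $\mu_n=g_n\,\nu_{F_n,s_n}$, entire functions $T_n$ equal to $1$ on $\Gamma_{F_n,s_n}$, and vectors $a_n$ with $|a_n|<1/n$. Writing $K_n=\od\cap\{\Re T_n\geq0\}$, we require for $n\geq1$ that
\begin{enumerate}
\item[(a)] $K_n\subset K_{n-1}\cap\{\rho>-1/n\}$,
\item[(b)] $q_n(\cdot+a_n)$ has no zeros on $K_n$,
\item[(c)] $K_n\cap S$ is $(1/n)$-small.
\end{enumerate}

Suppose $\mu_{n-1}$ and $T_{n-1}$ have been chosen. Apply Proposition~\ref{key} to them with $\delta=1/n$ and $q=q_n$, obtaining $H$, $\tilde g$, $a$, and $E$. Since $E$ has positive area, it contains a regular direction $t$ for $H$. Let $Q$ be given by Lemma~\ref{thin} with $\ep=1/n$. Set
\[
F_n=H,\qquad s_n=t,\qquad g_n=\tilde g,\qquad a_n=a,\qquad T_n=Q\circ H .
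\]
Then $\mu_n$ is good, and $T_n=1$ on $\Gamma_{F_n,s_n}$. Since $|H|>|t|/2$ on $K_n$, part (ii) of Proposition~\ref{key} gives (a) and (b). Part (iii) of Lemma~\ref{thin} gives (c). This completes the induction.

Put $X=\bigcap K_n$. Each $K_n$ is polynomially convex and supports the nonzero measure $\mu_n$. So $X$ is nonempty, compact, and polynomially convex. By (a) it lies in $S\cap\{\Re T_0\geq0\}$, and by (c) we have $\sH^\gamma(X)=0$. The polynomials $q_n(\cdot+a_n)$ are dense in $P(X)$, and by (b) they are invertible in $P(X)$.

Finally, suppose a polynomial $p$ satisfied $|h-p|<c$ on $X$. By compactness the same inequality would hold on some $K_n$. Since $\mu_n$ annihilates $p$ by Lemma~\ref{residue}, we would have
\[
\Bigl|\int h\,d\mu_n\Bigr|=\Bigl|\int(h-p)\,d\mu_n\Bigr|\leq c\,\|\mu_n\| .
\]
This is impossible because $\mu_n$ is good. Thus $\dist(h,P(X))\geq c$.
\end{proof}

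The following observation is well known.

\begin{lemma}\label{easy}
If $X\subset\C^2$ is compact and $\sH^2(X)=0$, then $R(X)=C(X)$.
\end{lemma}

\begin{proof}
Both coordinate projections of $X$ have area zero. By the Hartogs--Rosenthal theorem, $\bar z$ and $\bar w$ belong to $R(X)$. Now apply the Stone--Weierstrass theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Take $D=B$, $h=\bar z$, $F_0=w$, $s_0=0$, and $g_0=T_0=1$. The curve $\Gamma_{w,0}$ is the circle $\{|z|=1,\ w=0\}$. Since $(Z\bar w)\,d\sigma=d\bar w\wedge dz\wedge dw$, the measure $\mu_0=\nu_{w,0}$ is a nonzero constant multiple of $dz$ on this circle. Hence $|\int\bar z\,d\mu_0|=\|\mu_0\|$, and $\mu_0$ is good for every $c<1$.

Proposition~\ref{general} now gives a set $X$ that satisfies (ii)--(iv) and has $\sH^\gamma(X)=0$. Its Hausdorff dimension is at most $2$ by the convention on $\gamma$ made in Section~2, and at least $2$ by Lemma~\ref{easy}.
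\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{dichotomy}]
Theorem~\ref{main} is the case $\gamma(r)=r^3$ of Theorem~\ref{precise}. If condition (ii) of Theorem~\ref{dichotomy} fails, then condition (i) fails by Theorem~\ref{precise}. If (ii) holds, then every $\sH^\gamma$-null set is $\sH^2$-null, and (i) follows from Lemma~\ref{easy}.
\end{proof}

\begin{remark}
Theorem~\ref{dichotomy} holds without change for the unit sphere in $\C^N$, $N\geq2$. That sphere contains a copy of $\pB$, and the proof of Lemma~\ref{easy} works in any dimension.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{hypersurface}]
Choose a point of the hypersurface at which the Levi form is not zero. By Narasimhan's lemma, there is a local biholomorphism $\Psi$ taking this point to $0$ and the hypersurface to a set $\{\rho_0=0\}$, where $d\rho_0(0)\neq0$ and the real Hessian of $\rho_0$ at $0$ is positive definite. Cut off the remainder in the second order Taylor expansion of $\rho_0$ outside a small ball. This gives a smooth strictly convex function $\rho$ on $\C^2$ that agrees with $\rho_0$ near $0$ and for which $D=\{\rho<0\}$ is bounded and nonempty.

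Let $V$ be a closed ball about $0$, so small that $\rho=\rho_0$ on $V$, that $\Psi^{-1}$ is defined near $V$, and that $\Psi^{-1}(V)$ is convex. Then $\Psi^{-1}$ is uniformly approximable by polynomial maps on $V$, and so is $\Psi$ on $\Psi^{-1}(V)$. Hence $\Psi^{-1}$ preserves polynomial convexity of compact sets $X\subset V$, as well as the condition $P(X)\neq C(X)$. It also preserves Hausdorff dimension. So it suffices to find a suitable set $X$ in $S\cap V$.

Let $\ell$ be the complex linear function with $\Re\ell=d\rho(0)$. Then $\Re\ell<0$ on $\od\setminus\{0\}$. For $\zeta_0\in D$ put
\[
T_0=1+\frac{\ell-\ell(\zeta_0)}{|\Re\ell(\zeta_0)|}.
\]
If $\zeta_0$ is close to $0$, the cap $\od\cap\{\Re T_0\geq0\}$ lies in $V$. The complex line $\{T_0=1\}$ meets $D$, so it is transverse to $S$. Thus $1$ is a regular value of $T_0$.

Let $\ell'$ be a complex linear function independent of $\ell$. Then $(Z\overline{T_0})\,d\sigma$ is a nonzero constant multiple of $d\overline{T_0}\wedge dT_0\wedge d\ell'$, and this form on $S$ does not vanish along $\Gamma_{T_0,1}$. So $\nu_{T_0,1}\neq0$, and this measure is good for some $h$ and some $c>0$. Apply Proposition~\ref{general} with $\gamma(r)=r^2/\log(e+1/r)$. As before, Lemma~\ref{easy} shows that the resulting set has Hausdorff dimension exactly $2$.
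\end{proof}

\section{A removable set that is not $L^p$-removable}

In this section $D=B$ and $\rho=|z|^2+|w|^2-1$. All $L^p$ norms are taken with respect to the probability measure $\sigma_1=\sigma/\sigma(\pB)$. We will use the function
\[
U(s)=\frac{2}{1+\sqrt{1-s}},\qquad s\in\C\setminus[1,\infty),
\]
with the principal square root. It is holomorphic, $|U|\leq2$, $U(0)=1$, and $U(s)\to0$ uniformly as $|s|\to\infty$.

\begin{proof}[Proof of Theorem~\ref{removable}]
Put $\ep_n=2^{-n-2}$, so that $\sum_{n\geq1}\ep_n=1/4$. Starting from $T_0=f_0=1$, we will choose entire functions $T_n$ and $f_n$. We write
\begin{gather*}
K_n=\ob\cap\{\Re T_n\geq0\},\qquad A_n=\pB\cap(K_{n-1}\setminus K_n),\\
E_n=(\ob\setminus K_{n-1})\cup\{\rho\leq-1/(n+1)\}.
\end{gather*}
For $n\geq1$ we require that
\begin{enumerate}
\item[(a)] $K_n\cap E_n=\emptyset$, and $K_n\cap\pB$ is $(1/n)$-small,
\item[(b)] $|f_n-f_{n-1}|\leq\ep_n$ on $E_n$,
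\item[(c)] $\|f_n\|_{L^n(A_n)}\leq\ep_n$.
\end{enumerate}

Suppose $T=T_{n-1}$ and $f_{n-1}$ have been chosen. Let $M\geq1$ bound $|f_{n-1}|$ on $\ob$, and choose $\beta>0$ with $3M(2\beta)^{1/n}<\ep_n/2$. The mean of $\Re T$ over $\pB$ is $\Re T(0)$. This equals $1$ if $n=1$, and by (a) it is negative otherwise. So the real-analytic function $\Re T$ vanishes only on a null subset of $\pB$, and there is $\alpha>0$ with
\[
\sigma_1\{0\leq\Re T\leq4\alpha\}<\beta .
\]
Take $\Lambda>0$ so large that $\psi=\Lambda\rho+\Re T$ is negative on $E_n$. Lemma~\ref{approx}, with $W=q=1$, and Chebyshev's inequality give a function $\varphi=N^{-1}\log|G|$ such that $\varphi\leq\psi+\alpha$ on $\ob$ and $\sigma_1\{\varphi<\psi-\alpha\}<\beta$.

For a positive integer $m$ let $H=e^{i\theta}(e^{-2\alpha N}G)^m$, where $\theta$ is chosen so that $1$ is a regular direction for $H$. Then $|H|\leq e^{-\alpha Nm}$ on $E_n$. Also $|H|\geq e^{\alpha Nm}$ on $\pB\cap K_{n-1}$ outside a set of measure less than $2\beta$. Fix $m$ so large that $e^{-\alpha Nm}<1/2$ and
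\begin{align*}
M|U(s)-1|&<\ep_n/2\quad\text{for }|s|\leq e^{-\alpha Nm},\\
M|U(s)|&<\ep_n/4\quad\text{for }|s|\geq e^{\alpha Nm},\ s\notin[1,\infty).
\end{align*}

Let $R$ and $Q$ be as in Lemma~\ref{thin} with $t=1$ and $\ep=1/n$, and put $T_n=Q\circ H$. Then $|H|>1/2$ on $K_n$, and (a) holds. The compact set $Y=\overline\Delta_R\cap\{\Re Q\leq0\}$ lies in the simply connected domain $\C\setminus[1,\infty)$. By Runge's theorem there is a polynomial $U_1$ with $M|U_1-U|<\ep_n/4$ on $Y$. Put
\[
f_n=f_{n-1}\cdot(U_1\circ H).
\]
The function $H$ maps $\ob\setminus K_n$ into $Y$. Since $E_n\subset\ob\setminus K_n$, condition (b) follows. On $A_n$ we have $|f_n|\leq3M$ everywhere, and $|f_n|\leq\ep_n/2$ outside a set of measure less than $2\beta$. This gives (c) and completes the induction.

By (a), the sets $K_n$ decrease to a compact polynomially convex set $X\subset\pB$ with $\sH^\gamma(X)=0$. In particular $\sigma(X)=0$. By (b), the $f_n$ converge uniformly on compact subsets of $\ob\setminus X$. The limit $f$ is continuous on $\ob\setminus X$, holomorphic in $B$, and CR on $\pB\setminus X$. Since $0\in E_n$ for every $n$, we have $|f(0)|\geq3/4$.

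The sets $A_n$ partition $\pB\setminus X$. We have $A_n\subset E_j$ for $j>n$, so $|f-f_n|\leq1/4$ on $A_n$. Thus for $1\leq p<\infty$,
\[
\|f\|_{L^p(\pB)}\leq\frac14+\sum_{n=1}^\infty\|f_n\|_{L^p(A_n)} .
\]
By (c), the $n$th term of the sum is at most $\ep_n$ as soon as $n\geq p$. This proves (ii), and it also shows that $\|f\|_{L^1(\pB)}\leq1/2$.

Suppose $f|\pB$ were CR on $\pB$. Then its Poisson integral $\tilde f$ would be holomorphic in $B$. The difference $\tilde f-f$ would extend continuously by $0$ to the nonempty open set $\pB\setminus X$, and so would vanish identically. We would then have
\[
\frac34\leq|f(0)|=\Bigl|\int f\,d\sigma_1\Bigr|\leq\frac12,
\]
which is absurd. This proves (iii). The Hausdorff dimension of $X$ is at most $2$ by our convention on $\gamma$, and at least $2$ by the first part of the remark below.
\end{proof}

\begin{remark}\label{sharp}
Let $X\subset\pB$ be compact with $\sigma(X)=0$, and let $f$ be continuous on $\ob\setminus X$ and holomorphic in $B$.

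Suppose first that $\sH^2(X)=0$ and $f|\pB\in L^1$. The Hopf map from $\pB$ to the Riemann sphere is Lipschitz, so almost every complex line through $0$ misses $X$. Integration by slices shows that $f\in H^1(B)$. Hence $f|\pB$ is CR on $\pB$.

Suppose instead that $X$ is polynomially convex and $|f|\leq M$ on $\pB\setminus X$. For $|\lambda|>M$, Stout's theorem extends $1/(f-\lambda)$ holomorphically to $B$, so $f$ omits the value $\lambda$. Thus $f\in H^\infty(B)$, and again $f|\pB$ is CR on $\pB$.
\end{remark}

\section{Open Questions}

\begin{enumerate}
\item[1.] Theorem~\ref{dichotomy} concerns null sets, and it leaves one borderline case undecided. If $X\subset\pB$ is compact and rationally convex and $\sH^2(X)$ is \emph{finite}, must $R(X)=C(X)$? Our construction gives no bound on the areas of the surfaces it uses.
\item[2.] Does the conjecture of Anderson, Izzo, and Wermer hold for subsets of $\pB$ that are graphs of continuous functions of $z$?
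\item[3.] Does it hold for sets whose upper box dimension is less than $3$?
\item[4.] Can the set in Theorem~\ref{removable} be a peak set for the ball algebra?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AC} J. T. Anderson and J. A. Cima, \emph{Removable singularities for $L^p$ CR functions}, Michigan Math. J. \textbf{41} (1994), 111--119.

\bibitem{AIW} J. T. Anderson, A. J. Izzo, and J. Wermer, \emph{Rational approximation on the unit sphere in $\C^2$}, Michigan Math. J. \textbf{52} (2004), 105--117.

\bibitem{Basener} R. F. Basener, \emph{On rationally convex hulls}, Trans. Amer. Math. Soc. \textbf{182} (1973), 353--381.

\bibitem{Cole} B. J. Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. thesis, Yale University, 1968.

\bibitem{DL} J. Duval and N. Levenberg, \emph{Large polynomial hull with no analytic structure}, Complex Analysis and Geometry (Trento, 1995), Pitman Res. Notes Math. Ser. 366, Longman, 1997, 119--122.

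\bibitem{DS} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem{H1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{H2} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{Izzo96} A. J. Izzo, \emph{Failure of polynomial approximation on polynomially convex subsets of the sphere}, Bull. London Math. Soc. \textbf{28} (1996), 393--397.

\bibitem{Izzo18} A. J. Izzo, \emph{Gleason parts and point derivations for uniform algebras with dense invertible group}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4299--4321; arXiv:1606.05920.

\bibitem{Izzo24} A. J. Izzo, \emph{A nontrivial uniform algebra Dirichlet on its maximal ideal space}, arXiv:2403.19583.

\bibitem{Joricke} B. J\"oricke, \emph{Removable singularities of $L^p$ CR-functions on hypersurfaces}, J. Geom. Anal. \textbf{9} (1999), 429--456.

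\bibitem{KR} A. M. Kytmanov and C. Rea, \emph{Elimination of $L^1$ singularities on H\"older peak sets for CR functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 211--226.

\bibitem{Stout93} E. L. Stout, \emph{Removable singularities for the boundary values of holomorphic functions}, Several Complex Variables (Stockholm, 1987/1988), Math. Notes 38, Princeton Univ. Press, 1993, 600--629.

\bibitem{Stout07} E. L. Stout, \emph{Polynomial Convexity}, Birkh\"auser, 2007.

\bibitem{Wermer} J. Wermer, \emph{Rationally convex sets on the unit sphere in $\C^2$}, Ark. Mat. \textbf{46} (2008), 183--196.

\end{thebibliography}

\end{document}
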